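\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,fullpage}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\poly}{{\mathrm{poly}}}
\newcommand{\nnz}{{\mathrm{nnz}}}
\newcommand{\REAL}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\cost}{{\mathrm{cost}}}
\newcommand{\opt}{{\mathrm{opt}}}
\newcommand{\dist}{{\mathrm{dist}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\qed}{\hfill \ensuremath{\Box}}
\newenvironment{proof}{\noindent {\bf Proof:}\ }{\qed \par\vskip 4mm\par}

\begin{document}
\title{Strong Coresets for $k$-Median and Subspace Approximation:
Averaging the Dimension Away}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Sohler and Woodruff that $k$-median and subspace
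approximation, on $n$ points in $\REAL^d$, have strong coresets of size $\poly(k/\epsilon)$.
The proof covers sums of $p$-th powers of distances to subspaces for every constant $p\ge 1$.
Our coresets are weighted subsets of the input, drawn in one round of sampling, and size
$\poly(k/\epsilon)$ is reached in time $\tilde O(\nnz(A)+(n+d)\poly(k/\epsilon))$.

The idea is that the cost of any query is, up to scaling and a factor $1\pm\epsilon$, the
\emph{expected} cost of its image under a low-dimensional Gaussian map. The
Vapnik--Chervonenkis theorem bounds the sampling error in each image, and the bound survives
taking the expectation.
\end{abstract}

\section{Introduction}

A coreset is a small weighted point set that can stand in for a large one. Suppose the input
points $a_1,\dots,a_n\in\REAL^d$ are the rows of a matrix $A$. A query is a set
$C\subseteq\REAL^d$, and its cost is $\sum_i \dist(a_i,C)^p$. In the $k$-median problem $C$
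consists of $k$ centers and $p=1$. In the subspace approximation problem $C$ is a linear subspace
of dimension at most $k$ and $p\ge1$ is a constant. A coreset is \emph{strong} if it gives the
cost of all queries at once, up to a factor $1\pm\epsilon$. One may then optimize over the coreset
under arbitrary constraints, or merge coresets built on different machines.

Importance sampling yields strong coresets of size $\poly(kd/\epsilon)$ \cite{LS10,FL11,VX12}.
For squared distances, Feldman, Schmidt and Sohler \cite{FSS13} removed the dependence on $d$ by
means of the singular value decomposition. Sohler and Woodruff \cite{SW18} removed it for
$k$-median, and for subspace approximation with any constant $p$. They grow a subspace until no
$k$ further directions reduce its cost noticeably, project the input onto it, and keep the length
of each residual as an extra coordinate. Their construction was made polynomial time in
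\cite{FKW21}, and Huang and Vishnoi \cite{HV20} used the same subspace to analyze coresets that are
subsets of the input.

The simplest earlier proof for $k$-median that we know is due to Braverman, Jiang, Krauthgamer and
Wu \cite{BJKW21}. It uses the terminal embedding theorem of Narayanan and Nelson \cite{NN19} to
replace $d$ by $O(\epsilon^{-2}\log n)$, and then removes $\log n$ by taking coresets of coresets
about $\log^* n$ times. The optimal size is now known to be
$\tilde\Theta(\min\{k^{4/3}\epsilon^{-2},k\epsilon^{-3}\})$; see \cite{HHLX26} and the references
there. For subspaces, Woodruff and Yasuda \cite{WY25} avoid the subspace of \cite{SW18} through
recursive sampling by root ridge leverage scores, which they analyze by chaining. Lin, Mirrokni and
Woodruff \cite{LMW26} build on this to reach size $\tilde O(k^{\max\{1,p/2\}}\epsilon^{-2})$. It is
natural to ask for one elementary reason why $d$ is irrelevant in both problems.

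\subsection{Our Contributions}

We give such a reason, Lemma \ref{lem:avg}, and derive from it the coreset theorems of
\cite{SW18}. The sizes compare as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
 & \cite{SW18} & Theorems \ref{thm:subspace} and \ref{thm:median}\\ \hline
$k$-median & $O(k^2\log k/\epsilon^4)$ & $O(k\log^2(2k)/\epsilon^4)$\\
subspaces, constant $p\ge1$ & $\poly(k/\epsilon)$ & $k^{O(p)}\log^p(1/\epsilon)/\epsilon^2$\\
subspaces, $p=1$, no time bound & $O(k\log k/\epsilon^4)$ & $O(k\log(k/\epsilon)/\epsilon^2)$
\end{tabular}
\end{center}
The coresets in the first two rows are found in time
$\tilde O(\nnz(A)+(n+d)\poly(k/\epsilon))$, where $\nnz(A)$ counts the non-zero entries of $A$.
The bounds of \cite{SW18} have an additional term $\exp(\poly(k/\epsilon))$.\footnote{For $p>2$,
\cite{SW18} displays the time $\nnz(A)\poly(k/\epsilon)+\exp(\poly(k/\epsilon))$ without
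logarithms. Two steps in its proof cost $\nnz(A)\log n$ and $n\,\poly(k\log n/\epsilon)$, so we
read that bound up to logarithmic factors as well.}
Our aim is a short proof, and the first two rows do not match the best known sizes.

We use no representative subspace, no terminal embedding and no recursion. Every sampling theorem
that we quote has a sample size that grows with the dimension, and we apply it in low dimension
only. The dimensionality reduction theorem that \cite{SW18} develops as its tool is neither used
nor reproved here.

\subsubsection{Dimensionality Reduction}

One would like to apply a random linear map $G$ with few rows and argue about the images. No single
$G$ can work for all queries: a center placed at $a_i+v$, with $v$ a long vector in the kernel of
$G$, is far from $a_i$ but has the same image. This is why terminal embeddings are non-linear.

However, we never need a single good map. Fix a point $x$ and a query, and let $G$ be Gaussian. If
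the query is a $k$-dimensional subspace $V$ and $G$ has $k+1$ rows, then $GV$ is a hyperplane, and
the expectation of $\dist(Gx,GV)^p$ is \emph{exactly} a constant times $\dist(x,V)^p$. If the query
is a set $C$ of $k$ centers and $G$ has $O(\epsilon^{-2}\log 2k)$ suitably scaled rows, then the
expectation of $\dist(Gx,GC)$ is $(1\pm\epsilon)\dist(x,C)$. These statements have no failure
probability, so they hold for all points and queries, without a union bound. The error of a sample
on a query is thus an average of its errors in the images, and
$$
\sup_{C}\ \big|\,\E_G\,[\text{error on } GC]\,\big| \ \le\ \E_G\ \sup_{C}\ |\text{error on } GC| .
$$
On the right, $G$ is fixed before the supremum is taken. That supremum is a question about a
low-dimensional point set, which the Vapnik--Chervonenkis theorem answers. The map $G$ appears only
in the analysis.

That averaging does not increase a uniform deviation is familiar from the margin bounds for voting
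classifiers \cite{SFBL98}, and random projections are used to prove margin bounds in \cite{AV06}.
Gaussian maps also occur in the analyses of \cite{SW18,WY25}, where Dvoretzky's theorem raises the
dimension in order to pass from $\ell_2$ to $\ell_p$. We are not aware of an earlier use of the
average over dimension-reducing maps to obtain strong coresets.

\subsubsection{Coreset Construction for Subspace Approximation}

We sample each point in proportion to an upper bound on its \emph{sensitivity}, the largest share
that it has in the cost of any query \cite{LS10}. Lemma \ref{lem:avg} shows directly that this
gives a strong coreset. For the sharper bound at $p=1$ we compare each point with its projection
onto a good subspace. The projections span $k$ dimensions and are handled by Lewis weights
\cite{CP15}, while Lemma \ref{lem:avg} handles the differences. This sampling distribution is
essentially the one in \cite{LMW26}.

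{\it The Running Time.} We read the sensitivity bounds off a well-conditioned basis of a sparse
sketch of $A$, in the spirit of \cite{CW15}. No approximately optimal subspace has to be computed.

\subsubsection{Coreset Construction for $k$-Median}

We use the standard sampling distribution built from a rough clustering \cite{LS10,FL11}. Following
Feldman and Langberg \cite{FL11}, we subtract from the cost of each point the cost of its rough
center. The rough centers only require the cluster sizes to be preserved, which is a Chernoff
bound. Lemma \ref{lem:avg} again handles the differences.

\subsubsection{Outline}
Section \ref{sec:prelim} fixes notation and recalls two facts about VC dimension. Section
\ref{sec:dim} contains the averaging argument and the computation of the sampling probabilities.
Sections \ref{sec:subspace} and \ref{sec:median} deduce the two coreset theorems.

\section{Preliminaries}\label{sec:prelim}

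We assume $n\ge2$, $A\neq0$ and $0<\epsilon\le 1/2$. The exponent $p\ge1$ is fixed, and constants
may depend on it. The letter $c$ denotes a sufficiently large constant. Running times count
arithmetic operations, and $\tilde O$ hides logarithmic factors. We write $\|\cdot\|$ for the
Euclidean norm, $x_+=\max\{x,0\}$ and $\cost_p(C)=\sum_i\dist(a_i,C)^p$. Throughout, $\xi$ is a
standard normal variable and $\gamma_p=\E|\xi|^p$.

A vector $w\in\REAL^n_{\ge0}$ is a \emph{strong $\epsilon$-coreset} if every query $C$ satisfies
$$
\Big|\sum_i (w_i-1)\,\dist(a_i,C)^p\Big|\le\epsilon\,\cost_p(C).
$$
Its \emph{size} is its number of non-zero entries. Since $\epsilon$ can be rescaled, it is enough
to prove this with $O(\epsilon)$ on the right. To obtain the format of \cite{SW18}, append the
coordinate $0$ to each point with $w_i>0$ and, for subspaces, multiply the point by $w_i^{1/p}$.
All our coresets come from the following procedure, for some distribution $q$ on $[n]$.

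\begin{algorithm}[H]
\caption{Importance Sampling}
\begin{algorithmic}[1]
\Procedure{Sample}{$q,m$}
\State Draw $m$ indices independently from $q$
\State Start from $w=0$, and add $1/(mq_i)$ to $w_i$ each time $i$ is drawn
\State \Return $w$
\EndProcedure
\end{algorithmic}
\end{algorithm}

The output has size at most $m$. Also, $w_iq_i$ is the fraction of draws equal to $i$, so
$\sum_i w_iq_i=1$.

\begin{fact}[VC theorem, see {\cite[Theorem 8.3.23]{V18}}]\label{fact:vc}
If a family $\RR$ of subsets of $[n]$ has VC dimension at most $D\ge1$, then the output of
{\sc Sample}$(q,m)$ satisfies
$$\E\max_{R\in\RR}\Big|\sum_{i\in R}(w_i-1)q_i\Big|=O\big(\sqrt{D/m}\big).$$
\end{fact}

\begin{fact}[\cite{W68,GJ95}]\label{fact:signs}
Let $R_\theta\subseteq[n]$ for $\theta\in\REAL^N$. Suppose that for each $i$ there are $M$
polynomials in $\theta$, of degree at most $2$, whose signs determine whether $i\in R_\theta$. Then
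the family $\{R_\theta\}$ has VC dimension $O(N\log(2M))$.
\end{fact}

We also need two routine estimates for Gaussians, which are proved in the Appendix.

\begin{claim}\label{claim:tail}
For $0<\eta\le1/2$ there is $L$ with $1\le L=O(\log^{p/2}(1/\eta))$ such that
$\E(\alpha|\xi|^p-L\beta)_+\le\eta\beta$ whenever $0\le\alpha\le\beta$.
\end{claim}

\begin{claim}\label{claim:max}
Let $g_1,\dots,g_k$ be standard Gaussian vectors in $\REAL^t$, possibly dependent, and let
$\mu_t=\E\|g_1\|$. Then $\E\max_j\big|\|g_j\|/\mu_t-1\big|\le\sqrt{6\ln(2k)/t}$.
\end{claim}

\section{Dimensionality Reduction}\label{sec:dim}

Our main lemma says that one sample is accurate for all averages of functions from classes of small
VC dimension. It is important that the class may change with $G$.

\begin{lemma}[Averaging Lemma]\label{lem:avg}
Let $q$ be a distribution on $[n]$ and let $L,\eta>0$. Let $G$ be a random matrix, each value of
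which determines a family $\RR_G$ of subsets of $[n]$ of VC dimension at most $D\ge1$. Call a
function $X=X(G)\in\REAL^n$ \emph{admissible} if
\begin{enumerate}
\item[(a)] $\{i: X_i>\tau q_i\}\in\RR_G$ for every value of $G$ and every $\tau\in\REAL$, and
\item[(b)] $\E_G(|X_i|-Lq_i)_+\le\eta q_i$ for every $i$.
\end{enumerate}
If $m\ge cDL^2/\eta^2$, then with probability at least $9/10$ the output of {\sc Sample}$(q,m)$
satisfies
$$
\Big|\sum_i(w_i-1)\,\E_G X_i\Big|\le3\eta\qquad\text{for all admissible $X$ simultaneously.}
$$
\end{lemma}

\begin{proof}
Let $\delta(G,w)=\max_{R\in\RR_G}|\sum_{i\in R}(w_i-1)q_i|$. Applying Fact \ref{fact:vc} for each
fixed $G$ gives $\E_w\E_G\,\delta=O(\sqrt{D/m})$. By Markov's inequality, with probability at least
$9/10$ the sample satisfies $\E_G\,\delta\le\eta/(2L)$. Fix such a $w$.

Let $X$ be admissible, and let $Y_i$ be the point of $[-Lq_i,Lq_i]$ nearest to $X_i$, that is,
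$$
Y_i=-Lq_i+q_i\int_{-L}^{L}\mathbf 1[X_i>\tau q_i]\,d\tau .
$$
Since $\sum_i(w_i-1)q_i=0$, condition (a) gives $|\sum_i(w_i-1)Y_i|\le2L\,\delta(G,w)$. Condition
(b) says that $\E_G|X_i-Y_i|\le\eta q_i$. Therefore
$$
\Big|\sum_i(w_i-1)\,\E_GX_i\Big|\le 2L\,\E_G\,\delta+\eta\sum_i(w_i+1)q_i\le3\eta .
$$
\end{proof}

It remains to write distances as averages of low-dimensional ones.

\subsection{Dimensionality reduction for distances to subspaces}

\begin{lemma}\label{lem:hyper}
Let $G$ be a $(k+1)\times d$ matrix of independent standard normal entries. For every subspace $V$
of dimension at most $k$ there is a function $\nu=\nu(G)\in\REAL^{k+1}$ such that, for every
$x\in\REAL^d$, the variable $\ip{Gx}{\nu}$ is distributed as $\dist(x,V)\,\xi$.
\end{lemma}

\begin{proof}
Since $\dim GV\le k$, there is a unit vector $\nu$ orthogonal to $GV$. Choose it as a measurable
function of the restriction of $G$ to $V$. If $x'$ is the component of $x$ orthogonal to $V$, then
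$\ip{Gx}{\nu}=\ip{Gx'}{\nu}$. The vector $Gx'$ has distribution $N(0,\|x'\|^2I)$ and is independent
of the restriction of $G$ to $V$, hence of $\nu$.
\end{proof}

\subsection{Dimensionality reduction for distances to centers}

\begin{lemma}\label{lem:centers}
Let $t=\lceil6\ln(2k)/\epsilon^2\rceil$, and let $G$ be a $t\times d$ matrix of independent
standard normal entries, divided by $\mu_t$. For every $x\in\REAL^d$ and every non-empty set $C$ of
at most $k$ points,
$$
\E\,\big|\dist(Gx,GC)-\dist(x,C)\big|\le\epsilon\,\dist(x,C).
$$
\end{lemma}

\begin{proof}
We may assume $x\notin C$. Let $Z=\max_{z\in C}\big|\|G(x-z)\|/\|x-z\|-1\big|$. Each of the
distances from $x$ to the points of $C$ changes by at most $Z$ times itself, and so the same holds
for their minimum. By Claim \ref{claim:max}, $\E Z\le\epsilon$.
\end{proof}

\subsection{Computing the Sampling Probabilities}

This subsection supplies the distributions $q$, using standard tools. A \emph{CountSketch} matrix
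has in each column a single non-zero entry, a random sign in a random row, all choices being
independent.

\begin{fact}[\cite{MM13,NN13}]\label{fact:cs}
Let $\Pi$ be a $t\times d$ CountSketch matrix with $t=\lceil ck^2\rceil$. For a fixed subspace of
dimension at most $k+1$, with probability at least $9/10$ all its vectors satisfy
$\|\Pi x\|\ge\|x\|/2$.
\end{fact}

\begin{fact}[Well-conditioned bases \cite{DDHKM09}]\label{fact:basis}
Given $u_1,\dots,u_n\in\REAL^t$, in time $O(nt^5\log n)$ one can compute
$\sigma_1,\dots,\sigma_n\ge0$ with $\sum_i\sigma_i\le t^{p+1}$ such that
$|\ip{u_i}{y}|^p\le\sigma_i\sum_j|\ip{u_j}{y}|^p$ for all $i$ and all $y\in\REAL^t$.
\end{fact}

(If $U$ is the $(\alpha,\beta,p)$-well-conditioned basis computed there, then
$\sigma_i=\beta^p\|U_{i*}\|_p^p$ works by H\"older's inequality.)

\begin{lemma}\label{lem:sens}
In time $\tilde O(\nnz(A)+d+n\,\poly(k))$ one can compute $s_1,\dots,s_n\ge0$ with
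$\sum_is_i=O(k^{2p+2})$ such that, with probability at least $9/10$,
\begin{equation}\label{eq:sens}
\dist(a_i,V)^p\le s_i\,\cost_p(V)\quad\text{for all $i$ and all subspaces $V$ of dimension at most $k$.}
\end{equation}
\end{lemma}

\begin{proof}
Draw $\Pi$ as in Fact \ref{fact:cs} and apply Fact \ref{fact:basis} to the vectors $\Pi a_i$. Let
$s_i^*\le1$ be the least value of $s_i$ that satisfies (\ref{eq:sens}) for the index $i$. We claim
that $s_i^*=O(\sigma_i)$ with probability at least $4/5$.

We may assume $s_i^*>0$. Fix $V$ with $\dist(a_i,V)^p>\frac12s_i^*\cost_p(V)$. By Fact
\ref{fact:cs} for the span of $V$ and $a_i$, with probability at least $9/10$ we have
$\dist(\Pi a_i,\Pi V)\ge\dist(a_i,V)/2$. The Kahane--Khintchine inequality \cite{LT91}, applied to
the signs of $\Pi$, gives $\E\|\Pi x\|^p=O(\|x\|^p)$ for every $x$. Take for $x$ the components of
the $a_j$ orthogonal to $V$. By Markov's inequality, with probability at least $9/10$ we have
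$\sum_j\dist(\Pi a_j,\Pi V)^p=O(\cost_p(V))$. If both events occur, let $y$ be the unit vector
along the component of $\Pi a_i$ orthogonal to $\Pi V$. Then
$$
2^{-p}\dist(a_i,V)^p\le|\ip{\Pi a_i}{y}|^p\le\sigma_i\sum_j|\ip{\Pi a_j}{y}|^p
\le\sigma_i\sum_j\dist(\Pi a_j,\Pi V)^p=O(\sigma_i)\,\cost_p(V),
$$
which proves the claim.

Repeat this $O(\log n)$ times, and let $s_i$ be $c$ times the median of the values of $\sigma_i$.
By Chernoff and union bounds, $s_i\ge s_i^*$ for all $i$ with probability at least $9/10$. A median
of non-negative numbers is at most twice their mean, so $\sum_is_i\le2ct^{p+1}$. Each repetition
takes time $O(\nnz(A)+d+nt^5\log n)$.
\end{proof}

For $k$-median we need a rough clustering.

\begin{fact}[$D^1$ sampling \cite{W16}]\label{fact:seed}
Given $n$ points in a Euclidean space, in the time of $O(nk)$ distance evaluations one can randomly
choose at most $2k$ of them as centers, so that the expected sum of distances to the nearest center
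is $O(1)$ times the optimal $k$-median cost.
\end{fact}

\begin{lemma}\label{lem:rough}
Let $\opt$ be the optimal $k$-median cost. In time $O((\nnz(A)+d+nk)\log n)$ one can compute a
partition of $[n]$ into non-empty sets $J_1,\dots,J_r$ with $r\le2k$, points $z_1,\dots,z_r$ and
numbers $\rho_1,\dots,\rho_n$ such that, with probability at least $9/10$,
$$
\|a_i-z_\ell\|\le\rho_i\ \text{ for all $\ell$ and $i\in J_\ell$},\qquad\text{and}\qquad\sum_i\rho_i=O(\opt).
$$
\end{lemma}

\begin{proof}
Apply a Johnson--Lindenstrauss map \cite{JL84} into $O(\log n)$ dimensions, scaled so that with
probability at least $19/20$ every distance between input points is multiplied by a factor in
$[1,2]$. Moving each optimal center to its nearest input point at most doubles the cost, so the
images have $k$-median cost at most $4\,\opt$. Apply Fact \ref{fact:seed} to the images and assign
each image to its nearest center, discarding unused centers. Let the $z_\ell$ be the input points
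whose images were chosen, and let $\rho_i$ be the distance from the $i$-th image to its center. By
Markov's inequality, $\sum_i\rho_i=O(\opt)$ with probability at least $19/20$.
\end{proof}

\section{Coresets for Subspace Approximation}\label{sec:subspace}

In this section the queries $V$ are the subspaces of dimension at most $k$, and $G$ and $\nu$ are
as in Lemma \ref{lem:hyper}. Note that $\nu$ depends on $V$, but the families $\RR_G$ below do not.

\begin{lemma}[Sampling Lemma]\label{lem:sampling}
Suppose $s_1,\dots,s_n$ satisfy (\ref{eq:sens}). Let $S=\sum_is_i$, $q_i=s_i/S$ and
$m\ge ckS^2\log^p(S/\epsilon)/\epsilon^2$. Then {\sc Sample}$(q,m)$ returns a strong
$O(\epsilon)$-coreset with probability at least $9/10$.
\end{lemma}

\begin{proof}
Summing (\ref{eq:sens}) for $V=\{0\}$ shows that $S\ge1$. Put $\eta=\epsilon/S$ and take $L$ from
Claim \ref{claim:tail}. Let $\RR_G$ consist of the sets
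$$
\{i: |\ip{Ga_i}{y}|>\beta q_i^{1/p}\},\qquad y\in\REAL^{k+1},\ \beta\in\REAL .
$$
Membership depends on the signs of two linear forms in $(y,\beta)$, so $D=O(k)$ by Fact
\ref{fact:signs}. Suppose the event of Lemma \ref{lem:avg} occurs.

Fix $V$. If its cost is $0$ there is nothing to prove. Otherwise let
$$
X_i=\frac{|\ip{Ga_i}{\nu}|^p}{S\,\cost_p(V)},\qquad
\alpha_i=\frac{\dist(a_i,V)^p}{S\,\cost_p(V)}\le q_i .
$$
Condition (a) holds with $y=\nu/(S\,\cost_p(V))^{1/p}$ and $\beta=\mathrm{sign}(\tau)|\tau|^{1/p}$.
By Lemma \ref{lem:hyper}, $X_i$ is distributed as $\alpha_i|\xi|^p$. Hence (b) holds by Claim
\ref{claim:tail}, and $\E_GX_i=\gamma_p\alpha_i$. Lemma \ref{lem:avg} now gives
$$
\Big|\sum_i(w_i-1)\dist(a_i,V)^p\Big|\le\frac{3\eta S}{\gamma_p}\cost_p(V)=O(\epsilon)\,\cost_p(V).
$$
\end{proof}

Together with Lemma \ref{lem:sens}, this already gives size $\poly(k/\epsilon)$ for every $p$. To
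get a size nearly linear in $k$ for $p=1$ we add the following fact, which \cite{SW18} also uses.
Some such input is needed, because for $d=k+1$ a strong coreset is an $\ell_1$ subspace embedding.

\begin{fact}[Lewis weights \cite{CP15}]\label{fact:lewis}
If $b_1,\dots,b_n$ span at most $k$ dimensions, then there is a distribution $\lambda$ on $[n]$
with the following property. If $q_i\ge\lambda_i/2$ for all $i$ and
$m\ge ck\log(k/\epsilon)/\epsilon^2$, then with probability at least $9/10$ the output of
{\sc Sample}$(q,m)$ satisfies
$\big|\sum_i(w_i-1)|\ip{b_i}{x}|\big|\le\epsilon\sum_i|\ip{b_i}{x}|$ for all $x$.
\end{fact}

\begin{theorem}[Strong Coresets for Subspace Approximation]\label{thm:subspace}
For every constant $p\ge1$, a strong $\epsilon$-coreset of size
$k^{O(p)}\log^p(1/\epsilon)/\epsilon^2$ can be computed with probability at least $4/5$ in time
$\tilde O(\nnz(A)+(n+d)\poly(k/\epsilon))$.

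For $p=1$ there is a strong $\epsilon$-coreset of size $O(k\log(k/\epsilon)/\epsilon^2)$. Given a
query $F$ whose cost is within a constant factor of the minimum, one call to {\sc Sample} finds
such a coreset with probability at least $4/5$.
\end{theorem}

\begin{proof}
The first part follows from Lemmas \ref{lem:sens} and \ref{lem:sampling}.

For the second part let $b_i$ be the projection of $a_i$ onto $F$, and let
$\Delta=\sum_i\|a_i-b_i\|$. Then $\Delta=O(\cost_1(V))$ for every query $V$. Take $\lambda$ from
Fact \ref{fact:lewis}, and run {\sc Sample} with
$$
q_i=\frac{\|a_i-b_i\|}{2\Delta}+\frac{\lambda_i}{2},\qquad m=\lceil ck\log(k/\epsilon)/\epsilon^2\rceil .
$$
(If $\Delta=0$, take $q=\lambda$; then (\ref{eq:proj}) below is all that is needed.) Suppose the
event of Fact \ref{fact:lewis} occurs. Substituting $x=G^T\nu$ and taking expectations over $G$, we
get from Lemma \ref{lem:hyper} that every $V$ satisfies
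\begin{equation}\label{eq:proj}
\Big|\sum_i(w_i-1)\dist(b_i,V)\Big|\le\epsilon\sum_i\dist(b_i,V)\le\epsilon\,(\cost_1(V)+\Delta).
\end{equation}

Next put $\eta=\epsilon$, take $L=O(\sqrt{\log(1/\epsilon)})$ from Claim \ref{claim:tail}, and let
$\RR_G$ consist of the sets
$$
\{i:|\ip{Ga_i}{y}|-|\ip{Gb_i}{y}|>\beta q_i\},\qquad y\in\REAL^{k+1},\ \beta\in\REAL .
$$
Membership depends on the signs of the four linear forms
$\pm\ip{Ga_i}{y}\pm\ip{Gb_i}{y}-\beta q_i$, so $D=O(k)$. Suppose the event of Lemma \ref{lem:avg}
occurs as well. For a query $V$ let $X_i=(|\ip{Ga_i}{\nu}|-|\ip{Gb_i}{\nu}|)/(2\Delta)$. Condition
(a) holds with $y=\nu/(2\Delta)$ and $\beta=\tau$. Moreover,
$|X_i|\le|\ip{G(a_i-b_i)}{\nu}|/(2\Delta)$, and the right side is distributed as $\alpha_i|\xi|$
with $\alpha_i=\dist(a_i-b_i,V)/(2\Delta)\le q_i$. So (b) holds, and Lemmas \ref{lem:avg} and
\ref{lem:hyper} give
$$
\Big|\sum_i(w_i-1)\big(\dist(a_i,V)-\dist(b_i,V)\big)\Big|\le6\epsilon\Delta/\gamma_1 .
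$$
Adding (\ref{eq:proj}) bounds the total error by $O(\epsilon)\,\cost_1(V)$.
\end{proof}

\section{Coresets for $k$-Median}\label{sec:median}

The proof has the same form as the last one, with the rough centers in place of the projections.
Now the queries $C$ are sets of $k$ centers, and $G$ and $t$ are as in Lemma \ref{lem:centers}.

\begin{theorem}[Strong Coresets for $k$-Median]\label{thm:median}
A strong $\epsilon$-coreset for $k$-median of size $O(k\log^2(2k)/\epsilon^4)$ can be computed with
probability at least $7/10$ in time $\tilde O(\nnz(A)+(n+d)\poly(k/\epsilon))$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:rough} and suppose it succeeds. Let $\ell(i)$ be the index with
$i\in J_{\ell(i)}$, let $b_i=z_{\ell(i)}$, and let $\Delta=\sum_i\rho_i$. Then
$\Delta=O(\cost_1(C))$ for every query $C$. If $\Delta=0$, one point from each $J_\ell$, with
weight $|J_\ell|$, is an exact coreset. Otherwise we run {\sc Sample} with
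$$
q_i=\frac{\rho_i}{2\Delta}+\frac1{2r|J_{\ell(i)}|},\qquad m=\lceil ck\log^2(2k)/\epsilon^4\rceil .
$$
This takes the stated time. For a query $C$ define $\phi_C(x)=\E_G\,\dist(Gx,GC)$. By Lemma
\ref{lem:centers},
\begin{equation}\label{eq:phi}
|\phi_C(x)-\dist(x,C)|\le\epsilon\,\dist(x,C)\qquad\text{for all $x$ and $C$.}
\end{equation}

The sum $\sum_{i\in J_\ell}w_i$ is an average of $m$ independent variables with values in
$[0,4k|J_\ell|]$ and mean $|J_\ell|$. By Chernoff and union bounds, with probability at least $9/10$
it is $(1\pm\epsilon)|J_\ell|$ for every $\ell$. Since $b_i$ is constant on each $J_\ell$, every
$C$ then satisfies
\begin{equation}\label{eq:centers}
\Big|\sum_i(w_i-1)\phi_C(b_i)\Big|\le\epsilon\sum_i\phi_C(b_i)\le2\epsilon\,(\cost_1(C)+\Delta).
\end{equation}

Next put $\eta=\epsilon$ and $L=1$, and let $\RR_G$ consist of the sets
$$
\Big\{i:\min_{j\le k}\|Ga_i-y_j\|>h_{\ell(i)}+\beta q_i\Big\},\qquad
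y_1,\dots,y_k\in\REAL^t,\ h\in\REAL^r,\ \beta\in\REAL .
$$
With $v_i=h_{\ell(i)}+\beta q_i$, membership of $i$ depends on the signs of $v_i$ and of the $k$
quadratic polynomials $\|Ga_i-y_j\|^2-v_i^2$. There are $kt+r+1$ parameters, so Fact
\ref{fact:signs} gives $D=O(kt\log(2k))=O(k\log^2(2k)/\epsilon^2)$. Thus our $m$ suffices for Lemma
\ref{lem:avg}, and we suppose that its event occurs. For a query $C$ let
$$
X_i=\frac{\dist(Ga_i,GC)-\dist(Gb_i,GC)}{2\Delta}.
$$
Condition (a) holds with $\{y_1,\dots,y_k\}=GC$, $h_\ell=\dist(Gz_\ell,GC)$ and $\beta=2\Delta\tau$.
For (b) let $x=(a_i-b_i)/(2\Delta)$. Then $|X_i|\le\|Gx\|$ and $\|x\|\le q_i$, so Lemma
\ref{lem:centers} with the single center $0$ gives
$\E_G(|X_i|-q_i)_+\le\E_G\big|\|Gx\|-\|x\|\big|\le\epsilon q_i$. Hence
$$
\Big|\sum_i(w_i-1)\big(\phi_C(a_i)-\phi_C(b_i)\big)\Big|\le6\epsilon\Delta .
$$
Adding (\ref{eq:centers}) yields
$\sum_iw_i\phi_C(a_i)=\sum_i\phi_C(a_i)\pm O(\epsilon)\,\cost_1(C)$. The weights are non-negative,
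so (\ref{eq:phi}) can be applied term by term on both sides, and we obtain
$\sum_iw_i\dist(a_i,C)=(1\pm O(\epsilon))\,\cost_1(C)$ for every $C$. We assumed three events, each
of which fails with probability at most $1/10$.
\end{proof}

\appendix
\section{Appendix}

\begin{proof}(of Claim \ref{claim:tail})
By the Cauchy--Schwarz inequality and $\Pr[|\xi|>u]\le2e^{-u^2/2}$,
$$
\E(\alpha|\xi|^p-L\beta)_+\le\beta\,\E\big[|\xi|^p\,\mathbf 1[|\xi|>L^{1/p}]\big]
\le\beta\sqrt{2\gamma_{2p}}\,\exp(-L^{2/p}/4).
$$
This is at most $\eta\beta$ for $L=(c\ln(1/\eta))^{p/2}$.
\end{proof}

\begin{proof}(of Claim \ref{claim:max})
The norm is $1$-Lipschitz, so Gaussian concentration \cite[Theorem 5.5]{BLM13} gives
$\E e^{u(\|g_j\|-\mu_t)}\le e^{u^2/2}$ for all real $u$. Let $Z=\max_j|\|g_j\|-\mu_t|$. For $u>0$,
Jensen's inequality yields $e^{u\E Z}\le\E e^{uZ}\le2ke^{u^2/2}$, and the choice
$u=\sqrt{2\ln(2k)}$ gives $\E Z\le\sqrt{2\ln(2k)}$. Finally, by H\"older's inequality,
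$t^3=(\E\|g_1\|^2)^3\le\mu_t^2\,\E\|g_1\|^4\le3t^2\mu_t^2$, so $\mu_t^2\ge t/3$.
\end{proof}

\end{document}
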